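\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\nrt}[1]{\left\Vert #1\right\Vert_{L^2_{t,x}}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\stepp}{\noindent $\bullet$\quad}

\begin{document}

\title[Highly oscillating damping: an elementary proof]{An elementary proof of energy decay for the Klein-Gordon equation with highly oscillating damping}
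\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Royer proved that, under the geometric control condition, the energy of the Klein-Gordon equation with periodic damping $a(\eta x)$ decays exponentially, uniformly in $\eta \geq 1$. We give a short proof which relies on the Parseval identity, Fej\'er's theorem and linear algebra. The same argument gives his uniform polynomial decay without geometric condition. It requires no semiclassical analysis, no observability theorem and no stability theorem for semigroups.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

Fix a dimension $d \geq 1$, a mass $m > 0$ and a continuous $\Z^d$-periodic function $a : \R^d \to [0,+\infty[$ which is positive somewhere. Writing $a_\eta(x) = a(\eta x)$ for $\eta \geq 1$, we study the Cauchy problem
\begin{equation} \label{KG}
\begin{cases}
\partial_t^2 u - \Delta u + m u + a_\eta \partial_t u = 0 \quad \text{on } \R_+ \times \R^d,\\
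(u,\partial_t u)|_{t=0} = (u_0,u_1) \in H^1(\R^d) \times L^2(\R^d).
\end{cases}
\end{equation}
With the convention $\nr{v}_{H^1}^2 = \nr{\nabla v}_{L^2}^2 + m \nr{v}_{L^2}^2$, the energy
\[
E(t) = \nr{u(t)}_{H^1}^2 + \nr{\partial_t u(t)}_{L^2}^2
\]
obeys the dissipation law
\begin{equation} \label{energy}
E(t) + 2 \int_0^t \nr{\sqrt{a_\eta}\, \partial_t u(s)}_{L^2}^2 \, ds = E(0).
\end{equation}
For a fixed $\eta$, Burq and Joly \cite{BJ} showed that $E$ decays exponentially under the Geometric Control Condition:
\begin{equation} \label{GCC}
\exists T > 0, \ \exists \alpha > 0, \ \forall (x,\xi) \in \R^d \times \Sph^{d-1}, \quad \frac 1T \int_0^T a(x+2t\xi) \, dt \geq \alpha.
\end{equation}
Our main purpose is to give a simple proof of the following theorem of Royer, according to which the decay does not deteriorate as $\eta$ grows.

\begin{theorem}[\cite{Royer}] \label{th-exp}
If $a$ satisfies \eqref{GCC}, one can find $\gamma > 0$ and $C > 0$, independent of $\eta \geq 1$, such that every solution of \eqref{KG} satisfies, for all $t \geq 0$,
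\[
\nr{u(t)}_{H^1} + \nr{\partial_t u(t)}_{L^2} \leq C e^{-\gamma t} \big( \nr{u_0}_{H^1} + \nr{u_1}_{L^2} \big).
\]
\end{theorem}

The proof in \cite{Royer} has three main ingredients. Frequencies up to order $\eta^2$ are handled by an estimate of Wunsch \cite{Wunsch}, which rests on the observability of the Schr\"odinger equation on tori \cite{Jaffard,Komornik}. Higher frequencies are handled by a semiclassical contradiction argument. A quantitative Gearhart-Pr\"uss theorem then gives the decay in time.

The closest earlier approach to ours is that of Green, Jaye and Mitkovski \cite{GJM}, who recovered the theorem of Burq and Joly from an uncertainty principle for functions with spectrum in an annulus (see \cite{GK,JS} for further developments). Their inequality does not need periodicity. Combined with a dilation and the quantitative Gearhart-Pr\"uss theorem, it would also give Theorem \ref{th-exp}. Its proof uses a Logvinenko-Sereda theorem for strips, based on a Remez inequality for analytic functions, and an almost orthogonality argument.

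We keep their idea of localizing in frequency to regions where a large sphere looks flat. The simplification is that, for a periodic damping, only lattice points matter, and the lattice points of a large thin annulus are locally \emph{exactly} coplanar. If the frequencies of $f$ lie in a hyperplane, then $\abs f$ is constant along the normal lines, and \eqref{GCC} gives $\int a \abs f^2 \geq \alpha \int \abs f^2$ at once. This replaces the theorem for strips, while the localization reduces to an identity for the Fej\'er kernel.\\

Without \eqref{GCC}, Wunsch \cite{Wunsch} obtained polynomial decay for a fixed damping. The uniform version is the second result of \cite{Royer}. We recover it from the same lemmas by a short induction on the dimension.

\begin{theorem}[\cite{Royer}] \label{th-pol}
One can find $C > 0$, independent of $\eta \geq 1$, such that every solution of \eqref{KG} with $(u_0,u_1) \in H^2(\R^d) \times H^1(\R^d)$ satisfies, for all $t \geq 0$,
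\[
\nr{u(t)}_{H^1} + \nr{\partial_t u(t)}_{L^2} \leq \frac C {\sqrt{1+t}} \left( \nr{u_0}_{H^1} + \nr{u_1}_{L^2} + \frac {\nr{\Delta u_0}_{L^2} + \nr{\nabla u_1}_{L^2}}{\eta^2} \right).
\]
\end{theorem}

The coplanarity of nearby lattice points on a sphere goes back to Jarn\'ik and Connes \cite{Connes}, and induction on the dimension is a classical way to prove observability on tori (see \cite{BGSZ,BZhu,LBY} and the references there). These works split the frequencies into bounded and well separated clusters. Here no such decomposition is needed.

Both theorems remain valid for $a \in L^\infty(\R^d)$, provided that $a \geq \tilde a$ for some $\tilde a$ which satisfies their assumptions. Indeed, Proposition \ref{prop-stat} below for $\tilde a$ implies the same statement for $a$, and the rest of Section \ref{sec-time} only uses that $a$ is bounded and non-negative. This covers the rough periodic dampings discussed in \cite{Royer}. (If a periodic $a$ dominates a continuous $b \geq 0$ which satisfies \eqref{GCC} but is not periodic, take $\tilde a = \max_{n \in \Z^d} (\phi b)(\cdot + n)$, where $\phi \in C_0^\infty(\R^d,[0,1])$ equals 1 within distance $2T$ of $[0,1]^d$.)\\

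In Section \ref{sec-time} we derive both theorems from one stationary estimate. Section \ref{sec-stat} reduces this estimate to a lower bound for trigonometric polynomials, which is proved in Section \ref{sec-trigo}. Constants implicit in the symbol $\lesssim$ depend only on $d$, $m$ and $a$.

\section{From a stationary estimate to the energy decay} \label{sec-time}

We use the standard well-posedness of \eqref{KG}, which holds because its generator is a bounded perturbation of a skew-adjoint operator (see \cite{EN}). There is a unique solution in $C^0(\R_+,H^1) \cap C^1(\R_+,L^2)$, and it satisfies \eqref{energy}. If $(u_0,u_1) \in H^2 \times H^1$, then $u \in C^j(\R_+,H^{2-j})$ for $j = 0,1,2$, and $\partial_t u$ is the solution with data $(u_1,\Delta u_0 - m u_0 - a_\eta u_1)$. In this case the energy $E_1$ of $\partial_t u$ satisfies
\begin{equation} \label{E1}
E_1(0) \lesssim E(0) + \nr{\Delta u_0}_{L^2}^2 + \nr{\nabla u_1}_{L^2}^2.
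\end{equation}

The stationary estimate involves only the free Laplacian.

\begin{proposition} \label{prop-stat}
There exists $\delta \in [0,1]$ such that, for all $\eta \geq 1$, $\lambda \in \R$ and $v \in H^2(\R^d)$,
\begin{equation} \label{stat}
\nr{v}_{L^2}^2 \lesssim \nr{\sqrt{a_\eta}\, v}_{L^2}^2 + \frac {\nr{(-\Delta - \lambda) v}_{L^2}^2}{\eta^4 + \delta \eta^2 \abs \lambda}.
\end{equation}
If \eqref{GCC} holds, one can take $\delta > 0$.
\end{proposition}

Such estimates are usually converted into decay rates by the theorems of Gearhart-Pr\"uss and Borichev-Tomilov, as in \cite{AL,CPSST,Royer}. We use instead a cut-off and the Fourier transform in time. This device comes from the observability of conservative systems \cite{BZ,Miller}, and we apply it directly to the damped solution.

\begin{proof}[Proof of Theorems \ref{th-exp} and \ref{th-pol}, assuming Proposition \ref{prop-stat}]
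\stepp Let $(u_0,u_1) \in H^2 \times H^1$. Fix $\theta \in C^\infty(\R,[0,1])$ equal to 0 on $]-\infty,\frac 12]$ and to 1 on $[1,+\infty[$. For $S \geq 1$ put $\chi(t) = \theta(t) \theta(S+1-t)$. Then $\chi = 1$ on $[1,S]$, and each derivative of $\chi$ is supported in $[0,1] \cup [S,S+1]$ and bounded independently of $S$. The function $w = \chi u$, extended by 0 for $t < 0$, is compactly supported in time and solves
\begin{equation} \label{eq-w}
(\partial_t^2 - \Delta + m) w = F, \qquad F := \chi'' u + 2 \chi' \partial_t u - \chi a_\eta \partial_t u.
\end{equation}
Writing $L^2_{t,x} = L^2(\R \times \R^d)$, we have
\begin{equation} \label{bounds-F}
\nrt{F}^2 + \nrt{\sqrt{a_\eta}\, \partial_t w}^2 \lesssim E(0), \qquad \nrt{\partial_t F}^2 \lesssim E(0) + E_1(0).
\end{equation}
Indeed, the terms containing a derivative of $\chi$ live on a set of times of measure at most 2, where we use $E(t) \leq E(0)$ and $E_1(t) \leq E_1(0)$. The other terms are $\chi a_\eta \partial_t u$, $\chi \sqrt{a_\eta}\, \partial_t u$ and $\chi a_\eta \partial_t^2 u$. Since $a_\eta \lesssim \sqrt{a_\eta}$, they are controlled by the integral in \eqref{energy}, written for $u$ or for $\partial_t u$.

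\stepp Multiplying \eqref{eq-w} by $\overline w$ and integrating by parts, we get
\[
\int_\R \nr{w(t)}_{H^1}^2 \, dt \leq \nrt{\partial_t w}^2 + \frac 1 {2m} \nrt{F}^2 + \frac m 2 \nrt{w}^2.
\]
The last term is at most half of the left-hand side. As $w = u$ on $[1,S]$ and $E$ is non-increasing, it follows that
\begin{equation} \label{E-kinetic}
(1+S) E(S) \leq 2 E(0) + \int_1^S E(t) \, dt \lesssim E(0) + \nrt{\partial_t w}^2.
\end{equation}
The Fourier transform of $w$ in time takes values in $H^2$ and satisfies $(-\Delta + m - \tau^2) \hat w(\tau) = \hat F(\tau)$. We apply \eqref{stat} to $v = \tau \hat w(\tau)$ with $\lambda = \tau^2 - m$, and integrate over $\tau \in \R$. By the Plancherel theorem, \eqref{bounds-F} and \eqref{E-kinetic},
\begin{equation} \label{master}
(1+S) E(S) \lesssim E(0) + \int_\R \frac {\tau^2}{\eta^4 + \delta \eta^2 \abs{\tau^2 - m}} \, \big\Vert \hat F(\tau) \big\Vert_{L^2}^2 \, d\tau.
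\end{equation}

\stepp Under \eqref{GCC} we take $\delta > 0$, and the fraction in \eqref{master} is at most $m + 1/\delta$. By \eqref{bounds-F} we obtain $(1+S) E(S) \leq C_0 E(0)$, with $C_0 \geq 1$ independent of $\eta$, $S$ and the data. By density this holds for all data in $H^1 \times L^2$. Hence the energy is at least halved on every time interval of length $S_0 = 2C_0$, so $E(t) \leq 2^{1-t/S_0} E(0)$. This is Theorem \ref{th-exp}.

\stepp In all cases the fraction is at most $\tau^2/\eta^4$, so \eqref{bounds-F} gives
\[
(1+S) E(S) \lesssim E(0) + \eta^{-4} \nrt{\partial_t F}^2 \lesssim E(0) + \eta^{-4} E_1(0).
\]
The resulting bound on $E(S)$ is trivial for $S \in [0,1]$. With \eqref{E1}, this is Theorem \ref{th-pol}.
\end{proof}

\section{The stationary estimate in the physical space} \label{sec-stat}

Let $\T^d = \R^d/\Z^d$ and $\Gamma = 2\pi \Z^d$. To a finite set $\Lambda \subset \Gamma$ we attach the number
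\[
\mu(\Lambda) = \min \left\{ \int_{\T^d} a \abs f^2 \ : \ f(x) = \sum_{k \in \Lambda} c_k e^{ik \cdot x}, \ \int_{\T^d} \abs f^2 = 1 \right\},
\]
with $\mu(\emptyset) = +\infty$. The relevant sets consist of the lattice points in an annulus. For $\delta \in [0,1]$, $p \in \R^d$ and $\lambda \in \R$ we put
\[
\Lambda_\delta(p,\lambda) = \left\{ k \in \Gamma \ : \ \big( \abs{k-p}^2 - \lambda \big)^2 \leq 1 + \delta \abs \lambda \right\}
\]
and
\[
\kappa_\delta = \inf_{p \in \R^d, \, \lambda \in \R} \mu\big(\Lambda_\delta(p,\lambda)\big).
\]

\begin{proposition} \label{prop-annulus}
\begin{enumerate}[\rm (i)]
\item If \eqref{GCC} holds, then $\kappa_\delta > 0$ for some $\delta \in \, ]0,1]$.
\item In all cases, $\kappa_0 > 0$.
\end{enumerate}
\end{proposition}

Only the first statement is needed for Theorem \ref{th-exp}. We pass from the torus to $\R^d$ by the Floquet-Bloch decomposition, as in \cite{Wunsch,Royer}.

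\begin{proof}[Proof of Proposition \ref{prop-stat}, assuming Proposition \ref{prop-annulus}]
We show that \eqref{stat} holds whenever $\kappa_\delta > 0$.

\stepp It is enough to treat $\eta = 1$. Indeed, the general case is the case $\eta = 1$ applied to the function $\eta^{-d/2} v(\cdot/\eta)$, with $\lambda/\eta^2$ in place of $\lambda$.

\stepp Here the hat denotes the Fourier transform in $x$. Write $v = g + h$, where $\hat g = \hat v$ on the bounded set $\{ \xi \in \R^d : (\abs \xi^2 - \lambda)^2 \leq 1 + \delta \abs \lambda \}$ and $\hat g = 0$ elsewhere. By the Plancherel theorem,
\begin{equation} \label{bound-h}
\nr{h}_{L^2}^2 \leq \frac {\nr{(-\Delta - \lambda) v}_{L^2}^2}{1 + \delta \abs \lambda}.
\end{equation}
For $\sigma \in [0,2\pi]^d$, the trigonometric polynomial $g_\sigma(x) = \sum_{k \in \Gamma} \hat g(\sigma + k) e^{ik \cdot x}$ has its frequencies in $\Lambda_\delta(-\sigma,\lambda)$. For $n \in \Z^d$ the Fourier inversion formula reads
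\[
g(x+n) = \frac 1 {(2\pi)^d} \int_{[0,2\pi]^d} e^{in \cdot \sigma} e^{ix \cdot \sigma} g_\sigma(x) \, d\sigma,
\]
so the Parseval identity in $\sigma$ gives
\[
\sum_{n \in \Z^d} \abs{g(x+n)}^2 = \frac 1 {(2\pi)^d} \int_{[0,2\pi]^d} \abs{g_\sigma(x)}^2 \, d\sigma.
\]
We multiply by the periodic function $a(x) - \kappa_\delta$ and integrate over $x \in [0,1]^d$. The right-hand side becomes non-negative, so $\kappa_\delta \nr{g}_{L^2}^2 \leq \nr{\sqrt a \, g}_{L^2}^2$. Therefore
\[
\nr{v}_{L^2} \lesssim \nr{\sqrt a \, g}_{L^2} + \nr{h}_{L^2} \lesssim \nr{\sqrt a \, v}_{L^2} + \nr{h}_{L^2},
\]
and we conclude with \eqref{bound-h}.
\end{proof}

\section{Estimates for trigonometric polynomials} \label{sec-trigo}

It remains to prove Proposition \ref{prop-annulus}. We start with two kinds of sets for which a lower bound on $\mu$ is immediate.

\begin{lemma} \label{lem-easy}
\begin{enumerate}[\rm (i)]
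\item For each $D \geq 0$ there is $c(D) > 0$ such that $\mu(\Lambda) \geq c(D)$ whenever $\diam \Lambda \leq D$.
\item If \eqref{GCC} holds and $\Lambda$ lies in an affine hyperplane, then $\mu(\Lambda) \geq \alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
\stepp A non-zero trigonometric polynomial cannot vanish on the non-empty open set $\{a > 0\}$, so $\mu(\Lambda) > 0$ for every finite $\Lambda$. Moreover $\mu$ is invariant under translations by $\Gamma$, and up to these translations there are finitely many subsets of $\Gamma$ of diameter at most $D$. This proves (i).

\stepp Let $\xi$ be a unit normal to the hyperplane and let $f$ have its frequencies in $\Lambda$. Since $k \cdot \xi$ is constant on $\Lambda$, we have $\abs{f(x+2t\xi)} = \abs{f(x)}$, hence
\[
\int_{\T^d} a(x) \abs{f(x)}^2 \, dx = \int_{\T^d} a(x+2t\xi) \abs{f(x)}^2 \, dx.
\]
Averaging over $t \in [0,T]$ gives (ii).
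\end{proof}

The next lemma says that $\mu(\Lambda)$ is almost attained on a subset of bounded diameter. This principle is known for the lower norm of band-dominated operators \cite{LS}. In our case it follows from a sliding window identity, in the spirit of the IMS localization formula.

\begin{lemma} \label{lem-local}
For each $\varepsilon > 0$ there is $N > 0$ such that every finite non-empty $\Lambda \subset \Gamma$ has a non-empty subset $\Lambda'$ with
\[
\diam \Lambda' \leq N \quad \text{and} \quad \mu(\Lambda') \leq \mu(\Lambda) + \varepsilon.
\]
\end{lemma}

\begin{proof}
For an integer $L \geq 1$, consider the box $B = 2\pi \{0,\dots,L-1\}^d$ and the Fej\'er kernel
\[
K(y) = L^{-d} \Big\vert \sum_{b \in B} e^{ib \cdot y} \Big\vert^2,
\]
which has integral 1 on $\T^d$. Since $a$ is continuous, Fej\'er's theorem states that $K * a \to a$ uniformly as $L \to \infty$. We fix $L$ such that $K * a \leq a + \varepsilon$, and put $N = 2\pi L \sqrt d$.

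Let $f = \sum_{k \in \Lambda} c_k e^{ik \cdot x}$ be a minimizer for $\mu(\Lambda)$. For $n \in \Gamma$ let $f_n$ be the same sum restricted to $k \in \Lambda \cap (n - B)$. Then
\[
f(x+y) \sum_{b \in B} e^{ib \cdot y} = \sum_{n \in \Gamma} f_n(x) e^{in \cdot y},
\]
all the sums being finite. By the Parseval identity in $y$,
\[
\sum_{n \in \Gamma} \abs{f_n(x)}^2 = L^d \int_{\T^d} K(y) \abs{f(x+y)}^2 \, dy.
\]
Integrating in $x$, first against 1 and then against $a$, we find
\[
\sum_{n \in \Gamma} \int_{\T^d} \abs{f_n}^2 = L^d, \qquad \sum_{n \in \Gamma} \int_{\T^d} a \abs{f_n}^2 = L^d \int_{\T^d} (K * a) \abs f^2 \leq L^d \big( \mu(\Lambda) + \varepsilon \big).
\]
Thus some $f_n \neq 0$ satisfies $\int a \abs{f_n}^2 \leq (\mu(\Lambda) + \varepsilon) \int \abs{f_n}^2$, and we take $\Lambda' = \Lambda \cap (n-B)$.
\end{proof}

The last lemma is the geometric input. It is a variant of the classical observation on lattice points on spheres recalled in the introduction (compare \cite{Connes} and \cite[Lemma 3.4]{BZhu}).

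\begin{lemma} \label{lem-geom}
For each $N > 0$ there is $M \geq 1$ with the following property. Let $\Lambda' \subset \Gamma$ be non-empty with $\diam \Lambda' \leq N$, and let $p$ belong to its affine hull. If $\lambda \in \R$ and $\rho \geq 1$ satisfy $\big\vert \abs{k-p}^2 - \lambda \big\vert \leq \rho$ for all $k \in \Lambda'$, then $\lambda \leq M \rho^2$.
\end{lemma}

\begin{proof}
After translating $\Lambda'$ and $p$, we may assume that $0 \in \Lambda'$. Then $p$ lies in the linear span $V$ of $\Lambda'$, and for $k \in \Lambda'$ we have
\[
2 \abs{k \cdot p} = \big\vert \abs k^2 + \abs p^2 - \abs{k-p}^2 \big\vert \leq N^2 + 2\rho \leq (N^2+2) \rho.
\]
The map $y \mapsto \max_{k \in \Lambda'} \abs{k \cdot y}$ is a norm on $V$, and there are finitely many possibilities for $\Lambda'$. Hence $\abs p \leq C_N \rho$, where $C_N$ depends only on $N$ and $d$. Finally $\lambda \leq \abs p^2 + \rho \leq (C_N^2+1) \rho^2$.
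\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-annulus}]
\stepp Assume \eqref{GCC}. Let $N$ be given by Lemma \ref{lem-local} for $\varepsilon = \alpha/2$, let $M$ be given by Lemma \ref{lem-geom}, and put $\delta = 1/(2M)$. Consider a non-empty set $\Lambda = \Lambda_\delta(p,\lambda)$ and the subset $\Lambda'$ provided by Lemma \ref{lem-local}.

If $\Lambda'$ lies in an affine hyperplane, Lemma \ref{lem-easy} gives $\mu(\Lambda) \geq \mu(\Lambda') - \alpha/2 \geq \alpha/2$. Otherwise the affine hull of $\Lambda'$ is $\R^d$, so it contains $p$. Lemma \ref{lem-geom} with $\rho^2 = 1 + \delta \abs \lambda$ then gives $\lambda \leq M + \abs \lambda / 2$, hence $\lambda \leq 2M$. Consequently every $k \in \Lambda$ satisfies
\[
\abs{k-p}^2 \leq \lambda + \rho \leq \lambda + \abs \lambda + 1 \leq 4M+1,
\]
and $\mu(\Lambda) \geq c\big(2\sqrt{4M+1}\big)$ by Lemma \ref{lem-easy}. Both lower bounds are independent of $p$ and $\lambda$. This proves (i), and completes the proof of Theorem \ref{th-exp}.

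\stepp We turn to (ii). For $0 \leq r \leq d$, let $\mu_r$ be the infimum of $\mu(\Lambda)$ over the non-empty sets $\Lambda$ which are contained in some $\Lambda_0(p,\lambda)$ and whose affine hull has dimension at most $r$. We have $\mu_0 = \int_{\T^d} a > 0$ and $\kappa_0 \geq \mu_d$, so it suffices to show that $\mu_{r-1} > 0$ implies $\mu_r > 0$.

Let $N$ be given by Lemma \ref{lem-local} for $\varepsilon = \mu_{r-1}/2$, and $M$ by Lemma \ref{lem-geom}. Consider a non-empty $\Lambda \subset \Lambda_0(p,\lambda)$ whose affine hull $H$ has dimension at most $r$. We may assume that $p \in H$. Indeed, replacing $p$ by its orthogonal projection $q$ on $H$ and $\lambda$ by $\lambda - \abs{p-q}^2$ does not change $\abs{k-p}^2 - \lambda$ for $k \in H$.

Let $\Lambda' \subset \Lambda$ be provided by Lemma \ref{lem-local}. If its affine hull has dimension at most $r-1$, then $\mu(\Lambda) \geq \mu(\Lambda') - \varepsilon \geq \mu_{r-1}/2$. Otherwise its affine hull is $H$, and Lemma \ref{lem-geom} with $\rho = 1$ gives $\lambda \leq M$. In this case $\abs{k-p}^2 \leq M+1$ for all $k \in \Lambda$. By Lemma \ref{lem-easy} we conclude that
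\[
\mu_r \geq \min \Big( \frac {\mu_{r-1}} 2, \, c\big(2\sqrt{M+1}\big) \Big) > 0.
\]
This proves (ii), and completes the proof of Theorem \ref{th-pol}.
\end{proof}

\end{document}
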